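# Cost functions without false minima for generating holographic atom traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holograms for atom trapping are often calculated by local minimisation of a cost function, but the evidence that this finds good solutions has been numerical. Here we prove bounds that hold at every local minimum. Consider a uniformly illuminated phase-only modulator with $N$ pixels and a square signal region of $M<N/18$ diffraction orders. For any smooth convex cost function of the signal field, every local minimum is at least as good as the best amplitude-and-phase mask with amplitude transmission limited to $1-18M/N$. A target field is therefore reproduced exactly on these orders, at an efficiency within a factor $(1-18M/N)^2$ of the physical limit. For continuous traps calculated on a zero-padded grid we obtain an exponentially small excess error, with an exponent that is optimal up to logarithms. Consequently, for any smooth target, any efficiency below 100%, and sufficiently large pattern and modulator sizes, there is an explicit cost function whose local minima are all free of vortices in the trapping region.

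## 1. Introduction

Programmable light patterns allow ultracold atoms to be held in rings, lattices and power-law potentials. These patterns must be smooth, because small intensity defects can fragment a cloud, and they should use the available laser power well. Phase-only spatial light modulators (SLMs) can meet both requirements, provided that a suitable phase pattern can be calculated.

We consider an SLM of $N=L^2$ pixels, labelled by $p=(p_1,p_2)$, with incident amplitude $S_p>0$ and total power $P=\sum_pS_p^2$. The field leaving the SLM and the field in the focal plane of a lens are

$$
\psi_p=S_pe^{i\phi_p},\qquad E_n=\frac1K\sum_p\psi_p\,e^{-2\pi i\,p\cdot n/K}, \tag{1}
$$

where $n$ runs over a $K\times K$ grid. For $K=L$ the samples are the diffraction orders, one diffraction limit apart. Zero-padding to $K=2L$ resolves the field between them. The field is controlled on a signal region $\Omega$ of $M$ samples and left free elsewhere.

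Two families of methods are in common use. Iterative Fourier transform algorithms, such as mixed-region amplitude freedom [1], depend on the initial phase and can stagnate at optical vortices [2]. Harte *et al.* [3] instead applied conjugate gradient minimisation to cost functions designed to discourage vortices. They calculated a power-law trap with 0.07% RMS error at 45% efficiency, and observed little sensitivity to the initial phase. Bowman *et al.* [4] extended this approach to complex target fields, and Schroff *et al.* [5] included pixel crosstalk. Initialisation by optimal transport [6,7] has since given errors of 0.17–0.96% at efficiencies of 53–85% on standard targets, and machine precision in one example. These are numerical results for particular targets and starting points.

Rigorous work has mainly concerned which holograms exist. Efficiency bounds go back to Wyrowski [8], and Wen *et al.* [9] have recently given asymptotically attainable bounds for tweezer arrays. Complex fields can be encoded by sending light outside the signal region [10,11], and the related technique of noise shaping achieves exponential accuracy in signal quantisation [12]. For least-squares problems with unit-modulus variables, convergence to stationary points and local convergence rates are known [13,14]. We know of no earlier result that excludes false minima for the Fourier hologram problem.

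In this paper we show that the phase-only constraint creates no false minima once $N$ exceeds a constant multiple of $M$, provided that a small efficiency margin is allowed. We then treat continuous traps. The general strategy of comparing second-order stationary points with a convex relaxation is familiar from phase synchronisation [15]. The new ingredients are a family of phase changes that are invisible to first order in the signal region, and a singular-value inequality that exploits them.

## 2. Stationary points of the calculation

Let $A$ map an SLM field to its output values on $\Omega$. Then $\|A\|\le1$, and $AA^*$ is the identity when $K=L$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the sum of moduli and $\langle a,b\rangle=\operatorname{Re}\sum\bar ab$. Products of arrays are taken pixel by pixel.

The cost function is $C(\phi)=f(A\psi)$, where $f$ is twice continuously differentiable near the field considered. With $\nabla f=\partial f/\partial\operatorname{Re}E+i\,\partial f/\partial\operatorname{Im}E$, define

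$$
g=A^*\nabla f,\qquad g_p\bar\psi_p=h_p+i\beta_p,
$$

where $h_p$ and $\beta_p$ are real. Differentiating Eq. (1) gives the gradient and the Hessian $H_C$:

$$
\frac{\partial C}{\partial\phi_p}=\beta_p,\qquad v\cdot H_C\cdot v=f''[iA(v\psi)]-\sum_ph_pv_p^2. \tag{2}
$$

Here $v$ is real and $f''[z]$ is the second derivative of $f$ in the direction $z$.

We call a phase pattern *stable* if $\beta=0$ and $H_C$ is positive semidefinite. Every local minimum is stable, and every other stationary point that is not stable has a direction of negative curvature.

Our benchmark is an ideal modulator of both amplitude and phase, whose available fields are

$$
\mathcal X_\delta=\{x:\ |x_p|\le(1-\delta)S_p\ \text{for all }p\},\qquad 0\le\delta<1.
$$

These sets are convex, and $\mathcal X_0$ contains every phase-only hologram.

To allow for non-uniform illumination, choose an array $B$ with $S\le B\le\kappa S$ whose discrete Fourier transform is supported in a set $\Sigma=-\Sigma$. For uniform illumination we take $B=S$, $\kappa=1$ and $\Sigma=\{0\}$. Sums of sets below are taken modulo $L$.

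**Theorem 1.** *Let $K=L$. Put $\Omega_2=\Omega-\Omega+\Sigma+\Sigma$ and $\Omega_3=\Omega_2+\Omega+\Sigma$, and suppose that*

$$
\frac2N\left(2\kappa^4\,|\Omega_2|\,|\Omega_3|^2\right)^{1/3}\le\delta<1. \tag{3}
$$

*Then every stable pattern satisfies*

$$
\langle g,\psi-x\rangle\le0\quad\text{for all }x\in\mathcal X_\delta. \tag{4}
$$

*In particular, if $f$ is convex, then $C(\phi)\le\min_{x\in\mathcal X_\delta}f(Ax)$.*

For uniform illumination and an $a\times a$ signal region, $|\Omega_2|<4M$ and $|\Omega_3|<9M$. Since $2\cdot648^{1/3}<18$, we may take

$$
\delta=18M/N. \tag{5}
$$

The same holds for an $a\times a$ lattice of spots with any integer lattice vectors.

A centred Gaussian beam, with waist a fixed fraction of the aperture, has a continuous positive periodic extension. For any $\kappa>1$ it therefore admits a trigonometric polynomial $B$ of degree $d$ independent of $L$. In that case $\delta=18\kappa^{4/3}(a+2d)^2/N$ suffices.

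To prove the theorem, let $J=\{p:h_p>0\}$. At a stationary point these pixels sit at the maximum of the linearised cost. For any phase pattern and any $x\in\mathcal X_\delta$, the bound $S_p|g_p|\le|h_p|+|\beta_p|$ gives

$$
\begin{aligned}
\langle g,\psi-x\rangle&\le\sum_ph_p+(1-\delta)\|Sg\|_1\\
&\le2\sum_{p\in J}h_p-\delta\|Sg\|_1+\|\beta\|_1 .
\end{aligned} \tag{6}
$$

We must therefore show that $J$ carries only a small part of $\|Sg\|_1$. A dimension count, in the spirit of the Shapley–Folkman lemma [16], gives $|J|\le2M$ at a stable pattern. This is not enough, because $g$ could be concentrated on those pixels. The following lemma bounds their weight directly. Its tolerance $\zeta$ will be needed later.

**Lemma.** *Let $I$ be a finite set and $J\subset I$. Let $\Pi$ and $\Pi'$ be orthogonal projectors on $\mathbb C^I$ with diagonal entries at most $\rho$ and $\rho'$, and let $\Pi$ be real. Let $G$ be an array, acting by multiplication, such that $\Pi'G\Pi=G\Pi$. Suppose that $0\le D_p\le c|G_p|^3+\zeta^3$ with $c,\zeta\ge0$, and that*

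$$
\sum_{J}D_py_p^2\le\sum_{I\setminus J}D_py_p^2+\zeta^3\|y\|^2 \tag{7}
$$

*for every real $y$ with $\Pi y=0$. Then*

$$
\sum_JD_p^{1/3}\le(2c\rho\rho'^2)^{1/3}\|G\|_1+2|I|\zeta. \tag{8}
$$

*Proof.* Take a real $z$ supported on $J$ and put $y=z-\Pi z$, so that $\Pi y=0$ and $\|y\|\le\|z\|$. On $J$ we have $z^2\le2y^2+2(\Pi z)^2$, and off $J$ we have $y=-\Pi z$. Equation (7) therefore gives

$$
\begin{aligned}
\sum_JD_pz_p^2&\le2\sum_ID_p(\Pi z)_p^2+2\zeta^3\|z\|^2\\
&\le2c\;z\cdot\Pi|G|^3\Pi z+4\zeta^3\|z\|^2.
\end{aligned}
$$

Let $V=|G|^{1/2}\Pi'$ and $W=\Pi'G\Pi$. By hypothesis $VW=|G|^{1/2}G\Pi$, so the real symmetric matrix $\Pi|G|^3\Pi$ equals $(VW)^*VW$.

Write $\sigma_j$ for singular values in decreasing order. By the min–max principle, the $j$th largest value of $D$ on $J$ is at most $2c\,\sigma_j(VW)^2+4\zeta^3$. Hence

$$
\sum_JD_p^{1/3}\le(2c)^{1/3}\sum_j\sigma_j(VW)^{2/3}+2|I|\zeta.
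$$

Horn's inequality [17] states that $\sum_j\sigma_j(VW)^t\le\sum_j\sigma_j(V)^t\sigma_j(W)^t$ for every $t>0$. Together with Hölder's inequality it gives

$$
\sum_j\sigma_j(VW)^{2/3}\le\Big(\sum_j\sigma_j(V)^2\Big)^{1/3}\Big(\sum_j\sigma_j(W)\Big)^{2/3}.
$$

The first sum equals $\sum_p|G_p|\Pi'_{pp}\le\rho'\|G\|_1$. For the second, write $W=\sum_pG_p(\Pi'e_p)(\Pi e_p)^*$, where $e_p$ are the coordinate vectors. The triangle inequality for the trace norm gives $\sum_j\sigma_j(W)\le\sqrt{\rho\rho'}\,\|G\|_1$. Substitution proves Eq. (8). ∎

*Proof of Theorem 1.* Let $I$ be the set of all pixels, and let $\Pi$ and $\Pi'$ project onto the spatial frequencies in $\Omega_2$ and $\Omega_3$. Their diagonal entries are $\rho=|\Omega_2|/N$ and $\rho'=|\Omega_3|/N$. The projector $\Pi$ is real because $\Omega_2=-\Omega_2$. The array $G=Bg$ has frequencies in $\Omega+\Sigma$, so $\Pi'G\Pi=G\Pi$.

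For real $y$ with $\Pi y=0$, consider the phase change

$$
v=\frac{B^2hy}{S^2},\qquad\text{for which}\qquad v\psi=B^2y\Big(g-\frac{i\beta\psi}{S^2}\Big). \tag{9}
$$

For $n\in\Omega$, the array $B^2g\,e^{-2\pi ip\cdot n/L}$ has frequencies in $\Omega_2$ and is therefore orthogonal to $y$. Thus $A(B^2gy)=0$.

At a stable pattern $\beta=0$, so $A(v\psi)=0$, and Eq. (2) requires $\sum_ph_pv_p^2\le0$. This is Eq. (7) with $\zeta=0$ and $D=B^4|h|^3/S^4$. Since $|h|\le S|g|$,

$$
|h|^3\le D\le\kappa|G|^3,\qquad \|G\|_1\le\kappa\|Sg\|_1. \tag{10}
$$

The lemma and Eq. (3) now give $2\sum_Jh_p\le\delta\|Sg\|_1$, and Eq. (6) gives Eq. (4). Finally, for convex $f$ we have $f(Ax)\ge f(A\psi)+\langle g,x-\psi\rangle\ge f(A\psi)$. ∎

## 3. Exact reproduction by choice of cost function

Theorem 1 places no restriction on the curvature of $f$, so it retains the freedom of weighting within the signal region that motivates cost function methods. We first apply it to a target field $\tau$ with weights $0<w_n\le1$:

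$$
C=\tfrac12R(\psi)^2,\qquad R(x)^2=\sum_{n\in\Omega}w_n\,|(Ax)_n-\tau_n|^2. \tag{11}
$$

The scale of $\tau$ sets the requested efficiency $\eta=\|\tau\|^2/P$. Let $\eta_*$ be the largest efficiency at which a field in $\mathcal X_0$ produces a multiple of $\tau$ on $\Omega$. No passive mask on these pixels can exceed $\eta_*$.

**Corollary 1.** *Under the hypotheses of Theorem 1, if $\eta\le(1-\delta)^2\eta_*$, then every stable pattern of Eq. (11) has $E_n=\tau_n$ for all $n\in\Omega$.*

*Proof.* Scaling an optimal field in $\mathcal X_0$ gives $x\in\mathcal X_\delta$ with $R(x)=0$. The cost is convex in $E$, so Theorem 1 gives $C=0$. ∎

For example, take a uniformly illuminated $1024\times1024$ SLM and $50\times50$ controlled orders. Equation (5) gives $\delta<0.043$. Whatever the target, every local minimum is exact at any efficiency up to $0.91\,\eta_*$.

The linear scaling of $N$ with $M$ cannot be improved. If $N<2M$, the fields obtainable from $N$ phases form a set of measure zero in $\mathbb C^M$.

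When the efficiency is left free, no condition on the target is needed. Consider

$$
C_F=\Big(1-\frac{\langle\tau,E\rangle}{\|\tau\|\,\|E\|}\Big)^2,\qquad
C_T=1-\frac{\sum_{n\in\Omega}\sqrt{T_n}\,|E_n|}{\|E\|},
$$

both defined for $E=A\psi\ne0$. The first is the fidelity cost of Bowman *et al.* [4], here on the unpadded grid. The second involves only a target intensity $T$, normalised to $\sum T_n=1$, and leaves the output phases free.

**Corollary 2.** *Under the hypotheses of Theorem 1, every local minimum of $C_F$ has $E\propto\tau$ on $\Omega$, and every local minimum of $C_T$ has $|E|^2\propto T$ on $\Omega$.*

*Proof.* Both costs are unchanged by positive scaling of $E$, so $\langle g,\psi\rangle=0$ wherever they are smooth. Equation (4) then says that $\langle g,x\rangle\ge0$ throughout $\mathcal X_\delta$. This forces $g=0$, and hence $\nabla f=Ag=0$.

For $C_F$ it follows that $E=t\tau$ with $t$ real. The case $t<0$ is not a minimum, since a global phase rotation lowers the cost.

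For $C_T$ we first check smoothness. Suppose that $E_n=0$ for some $n$ with $T_n>0$. Rotating one pixel through $\pm t$ changes the cost by $-c|t|+O(t^2)$, averaged over the two signs, for some $c>0$. This is impossible at a local minimum, so $C_T$ is smooth there. The equation $\nabla f=0$ then gives $|E_n|\propto\sqrt{T_n}$. ∎

The second statement is consistent with the observation in [3] that a simple intensity cost works for lattices. It does not exclude vortices between the samples, which we address in Section 4.

A real calculation stops at a finite tolerance, so we also need a quantitative version of Theorem 1. From now on we use Eq. (11), normalised so that $S\le1$, and assume $\|\tau\|\le L$. Then $\|g\|\le R(\psi)\le2L$ and $f''[z]\le\|z\|^2$. By Cauchy–Schwarz, $\langle g,\psi-x\rangle\ge R(\psi)[R(\psi)-R(x)]$. Hence, for $\Delta\ge0$,

$$
\langle g,\psi-x\rangle\le\Delta\quad\Longrightarrow\quad R(\psi)\le R(x)+\sqrt\Delta. \tag{12}
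$$

**Proposition.** *Assume the hypotheses of Theorem 1 and let $0<\varepsilon\le1$. From any initial phase, at most $75N^2/\varepsilon^3$ gradient or negative-curvature steps suffice to reach a pattern with $\|\beta\|\le\varepsilon$ and no Hessian eigenvalue below $-\varepsilon$. Every such pattern satisfies*

$$
R(\psi)\le\min_{x\in\mathcal X_\delta}R(x)+3(\kappa N)^{2/3}\varepsilon^{1/6}.
$$

*Proof.* Along any unit direction in $\phi$, all derivatives of $\psi$ have norm at most one. Hence $|C''|\le3L$ and $|C'''|\le5L$.

If $\|\beta\|>\varepsilon$, a downhill step of length $\varepsilon/(3L)$ lowers $C$ by at least $\varepsilon^2/(6L)$. If an eigenvalue is below $-\varepsilon$, a step of length $2\varepsilon/(5L)$ along its eigenvector, with suitable sign, lowers $C$ by at least $2\varepsilon^3/(75N)$. Since $0\le C\le2N$, the step count follows.

At the final pattern, Eq. (9) gives $\|A(v\psi)\|\le\kappa^2\varepsilon\|y\|$ and $\|v\|\le2\kappa^2L\|y\|$. By Eq. (2),

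$$
\sum_ph_pv_p^2\le\|A(v\psi)\|^2+\varepsilon\|v\|^2\le5\kappa^4N\varepsilon\|y\|^2.
$$

Thus Eq. (7) holds with $\zeta^3=5\kappa^4N\varepsilon$, and Eq. (10) is unchanged. The lemma and Eq. (6) give

$$
\langle g,\psi-x\rangle\le4N\zeta+L\varepsilon\le9(\kappa N)^{4/3}\varepsilon^{1/3},
$$

and Eq. (12) completes the proof. ∎

Conjugate gradient steps that lower the cost may be inserted freely between these steps. Newton conjugate gradient routines designed for the same stopping criterion are also available [18].

## 4. Continuous traps without vortices

Atoms in an extended trap experience the field between the diffraction orders, so we now allow a zero-padded grid. The edges of the SLM prevent direct use of the Fourier projectors above, and we replace them by projectors onto polynomials. We centre the signal region on the axis, since an offset amounts to adding a linear phase ramp.

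**Theorem 2.** *Let $K\ge L$ and $1/\kappa\le S\le1$, and suppose that $|2\pi n_1/K|\le\omega$ on $\Omega$. Fix $0<\delta<1$ and put $\gamma=\delta\kappa^{-4/3}$. Let $k$ be a positive integer with*

$$
k\le\frac{\gamma}{9000\,\omega},\qquad 200k^2\le\gamma L.
$$

*Then every stable pattern of Eq. (11), with $\|\tau\|\le L$, satisfies*

$$
R(\psi)\le\min_{x\in\mathcal X_\delta}R(x)+4\kappa^{1/6}L^{3/2}\,2^{-k}. \tag{13}
$$

*Proof.* Put $m=\lceil192k^2/\gamma\rceil\le200k^2/\gamma\le L$. Divide each row of pixels into segments $I$ of length $\ell$ with $m\le\ell<2m$. On a segment, let $\Pi$ and $\Pi'$ project onto the polynomials in $p_1$ of degree less than $k$ and less than $2k$, respectively.

We first bound their diagonals. Let $Q$ have degree less than $2k$, and let $H$ be the maximum of $|Q|$ on the real interval spanned by $I$. Markov's inequality gives $|Q'|\le H/\lambda$, where $\lambda=(\ell-1)/(8k^2)$. On one side of the maximum the interval extends for at least $\lambda$, and the $j$th pixel on that side lies within distance $j$. Therefore

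$$
\sum_I|Q|^2\ge H^2\sum_{1\le j\le\lambda}\Big(1-\frac j\lambda\Big)^2\ge H^2\Big(\frac\lambda3-\frac12\Big)\ge\frac{H^2\ell}{48k^2}.
$$

The $p$th diagonal entry of a projector is the maximum of $|Q_p|^2/\|Q\|^2$ over its range. We may thus take $\rho=\rho'=\gamma/4$.

Next we approximate $g$. Let $t$ be the displacement from the centre of $I$, so that $|t|\le m$, and put $\theta_n=2\pi n_1/K$. Along the row, $g=\sum_{n\in\Omega}c_ne^{i\theta_nt}$ with

$$
\sum_n|c_n|\le\frac{\sqrt M}{K}R(\psi)\le2L.
$$

Our choice of $k$ ensures that

$$
\frac{(2\omega m)^k}{k!}\le\Big(\frac{400e\,k\omega}{\gamma}\Big)^k\le8^{-k}.
$$

By Taylor's theorem, $g$ and each product $ge^{-i\theta_nt}$ with $n\in\Omega$ lie within $2L\,8^{-k}$ of a polynomial of degree less than $k$ on $I$. Let $G$ be the polynomial approximating $g$. Then $\Pi'G\Pi=G\Pi$.

Take a real $y$ supported on $I$ with $\Pi y=0$, and put $v=hy/S^2$, so that $v\psi=gy$. Since $y$ is orthogonal to the approximating polynomials,

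$$
|A(gy)_n|\le\frac{2L\,8^{-k}}K\|y\|_1,\qquad \|A(gy)\|^2\le4L^3\,8^{-2k}\|y\|^2.
$$

Stability now gives Eq. (7) for $J\cap I$, with $D=|g|^3/S$ and $\zeta^3=32\kappa L^3\,8^{-2k}$. Moreover, $|h|^3\le D\le4\kappa|G|^3+\zeta^3$. The lemma yields

$$
\sum_{J\cap I}h_p\le\frac{\delta}{2\kappa}\sum_I|G_p|+2|I|\zeta.
$$

Insert $|G|\le\kappa S|g|+2L\,8^{-k}$, sum over the segments and use Eq. (6). The result is

$$
\langle g,\psi-x\rangle\le2L^3\,8^{-k}+4L^2\zeta\le15\kappa^{1/3}L^3\,4^{-k}.
$$

Equation (12) gives Eq. (13). ∎

On a padded grid some remainder is unavoidable, even at the global minimum. Take $K=2L$ with $L$ large, $S=w=1$ and $\tau=0$, so that the ideal modulator has zero error. Let $\Omega$ be the square $|n_1|,|n_2|\le a$, where $a=\lceil\sqrt L\ln(6L)\rceil$.

Label each side of the SLM by $0,\dots,L-1$, and put $\mu=\sin(\pi/L)$. With $\mathcal T_a$ the Chebyshev polynomial, define

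$$
q_j=\mathcal T_a\Big(\frac{1+\mu-2\sin(\pi j/L)}{1-\mu}\Big).
$$

The argument lies in $[-1,1]$ for $1\le j<L$ and in $[-1,7]$ for all $j$, giving $|q_j|\le1$ and $|q_j|\le14^a$ respectively. At $j=0$ the argument is at least $1+4/L$, so $q_0\ge\frac12(1+\sqrt{8/L})^a\ge3L$.

On the padded grid, the array $q_{p_1}q_{p_2}$ has frequencies only in $\Omega$. For any phases, Parseval's identity therefore gives

$$
2L^2\le q_0^2-2Lq_0-L^2\le\Big|\sum_pq_{p_1}q_{p_2}\psi_p\Big|\le2L\,14^{2a}R(\psi).
$$

Since $\omega=\pi a/L$, every hologram has $R\ge\exp(-c_1\omega^{-1}\ln^2L)$. Theorem 2 with $\delta=1/2$ gives $R\le\exp(-c_2\omega^{-1})$ at every stable pattern. Here $c_1$ and $c_2$ are positive absolute constants, so the two exponents agree up to logarithms.

We finally return to the problem of [3], in which only a continuous intensity is prescribed. We assign the target a phase by optimal transport. The link between transport and beam shaping is taken from earlier work [6,7,9]. Here the transport phase enters the cost function, and the initial phase is arbitrary.

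Let $S_p=s(p/L)$ for $p\in[-L/2,L/2)^2$, where $s\le1$ is smooth and positive on the closure of $Y=(-\frac12,\frac12)^2$. Put $P_0=\int_Ys^2$. Let the target intensity have shape $b^2$, where $b\ge0$ is smooth, has compact support in $U=(-1,1)^2$, and satisfies $\int b^2=1$. Smooth means infinitely differentiable. Rings, lattices and second-order power-law traps are included once their dim edges are smoothly rounded.

Choose $0<\eta<\eta_1<1$, and put $\varrho=\eta_1b^2+(1-\eta_1)/4$ on $U$. Both $\varrho$ and $s^2/P_0$ are smooth probability densities on bounded convex domains, bounded above and away from zero. For such densities the optimal transport map is a smooth diffeomorphism $\nabla u:U\to Y$, with $u$ convex ([19]; see [20, Theorem 1 and Remark 4]). It satisfies

$$
s^2(\nabla u)\det\nabla^2u=P_0\,\varrho. \tag{14}
$$

Take $K=2L$ and $w=1$, let $\Omega$ be the square $|n_1|,|n_2|\le F$, and use in Eq. (11) the samples of

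$$
\tau(\nu)=\frac{L\sqrt{\eta P_0}}{F}\;b(\nu/F)\,e^{-i\pi Fu(\nu/F)}. \tag{15}
$$

Write $E(\nu)$ for the field in Eq. (1) at a real position $\nu$.

**Theorem 3.** *Let $F\to\infty$ with $L\ge F\ln^2F$. For every fixed $j$, every stable pattern satisfies*

$$
\sup_{\nu\in\operatorname{supp}\tau}|E(\nu)-\tau(\nu)|=O(F^{-j})\max|\tau|, \tag{16}
$$

*with a constant depending only on $s,b,\eta,\eta_1$ and $j$.*

*Hence, for any fixed $b_0>0$ and sufficiently large $F$, no stable pattern has a vortex in the trapping region $b(\nu/F)\ge b_0$. The fractional intensity error there is $O(F^{-j})$ at every point, and the fraction of the power falling on $\operatorname{supp}\tau$ tends to $\eta$.*

*Proof.* We construct a comparison field. For $p\in\mathbb Z^2$ and $y=p/L$, put

$$
x_p=\frac1K\int\tau(\nu)e^{2\pi ip\cdot\nu/K}\,d\nu=\frac{F\sqrt{\eta P_0}}2\int b(\xi)\,e^{i\pi F(y\cdot\xi-u(\xi))}\,d\xi.
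$$

Let $Y_1\subset Y$ be a compact neighbourhood of $\nabla u(\operatorname{supp}b)$. For $y\in Y_1$, the phase has a unique, non-degenerate stationary point $\xi_y=(\nabla u)^{-1}(y)$.

The stationary phase formula [21] gives the modulus of the last integral as $(2/F)\,b/\sqrt{\det\nabla^2u}$, evaluated at $\xi_y$, with an error $O(F^{-2})$ uniform on $Y_1$. By Eq. (14),

$$
|x_p|=\frac{\sqrt\eta\;b(\xi_y)}{\sqrt{\varrho(\xi_y)}}\,s(y)+O(F^{-1})\le\sqrt{\eta/\eta_1}\;s(y)+O(F^{-1}).
$$

For $y\notin Y_1$, we have $|y-\nabla u|\ge c(1+|y|)$ on $\operatorname{supp}b$ for some $c>0$. Repeated integration by parts gives $x_p=O(F^{-j}(1+|y|)^{-3})$ for every $j$.

For large $F$, the restriction of $x$ to the SLM therefore lies in $\mathcal X_\delta$, with $\delta=(1-\sqrt{\eta/\eta_1})/2$. Let $E_x$ be its output field. The full Fourier series with coefficients $x_p/K$ equals $\tau$ on $[-L,L]^2$. Summing the omitted terms shows that $E_x-\tau=O(LF^{-j})$ there. Since $j$ is arbitrary and $M=O(F^2)$, we also have $R(x)=O(LF^{-j})$ for every $j$.

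We now apply Theorem 2 with $\omega=\pi F/L$. Its condition on $\tau$ holds because $\|\tau\|^2/L^2\to\eta P_0<1$. We may take $k$ to be a constant multiple of $\min(L/F,\sqrt L)$. This minimum is at least a constant multiple of $\ln^2L$: if $L\le F^2$ then $L/F\ge\frac14\ln^2L$, and otherwise $L/F>\sqrt L$. The remainder in Eq. (13) thus decays faster than any power of $L$, and $R(\psi)=O(LF^{-j})$.

It remains to pass from the samples to the continuum. The difference $Z=E-E_x$ has frequencies in $[-\frac14,\frac14]^2$. Choose a Schwartz function $\chi$ whose Fourier transform equals one on this square and is supported in $(-\frac12,\frac12)^2$. Poisson summation gives

$$
Z(\nu)=\sum_{n\in\mathbb Z^2}Z(n)\,\chi(\nu-n).
$$

On $\Omega$ we have $|Z(n)|\le R(\psi)+R(x)$. All other samples satisfy $|Z(n)|\le2N/K=L$, and their distance from $\operatorname{supp}\tau$ is at least a constant multiple of $F$. Hence $Z=O(LF^{-j})$ on $\operatorname{supp}\tau$ for every $j$. As $\max|\tau|$ is a constant multiple of $L/F$, Eq. (16) follows.

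In the trapping region we therefore have $E/\tau=1+O(F^{-j})$, so $E$ has no zero there. The efficiency statement follows from Eq. (16), together with $\int|\tau|^2=\eta P_0L^2$ and $P/L^2\to P_0$. ∎

## 5. Conclusion

The resilience to initialisation observed by Harte *et al.* can be turned into a guarantee by a suitable choice of cost function. When the diffraction orders are controlled, a constant number of pixels per order makes every local minimum exact, at efficiencies within an explicit factor of the physical limit. For continuous traps, Eqs. (11) and (15) define a single cost function whose local minima are all vortex-free, at any prescribed efficiency below 100% in the limit of large patterns. It needs no smoothing term or sequence of weightings.

The constants in Theorem 1 are useful for existing modulators. Those in Theorems 2 and 3, and the step count in the Proposition, establish scaling only. We report no simulations and do not claim better numerical figures for the $256\times256$ examples of [3]. The guarantees concern stable patterns, so a conjugate gradient routine needs a curvature check to rule out stopping at a saddle point.

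The model also assumes an unweighted noise region, independent pixels and continuous phases. Rounding to 256 levels changes the output field by at most $(\pi/256)\sqrt P$ in norm. Including pixel crosstalk [5] and reducing the constants for padded grids are natural next steps.
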